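\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tran}{^{\mathsf{T}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\post}[1]{\langle#1\rangle}

\title{Tiled Dice: Matrix-Free Simulation of Dynamics on Random Matrices without Rotational Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu's Householder Dice algorithm simulates $T$ adaptive products with an $n\times n$ Gaussian or Haar matrix in $\cO(nT^2)$ operations. It depends on rotational invariance. We show that matrix-free simulation is possible without this hypothesis. Let $Q$ have i.i.d.\ entries with an arbitrary, suitably normalized law, and let $G$ be Gaussian. Our algorithm, Tiled Dice, simulates any $T$-step dynamics on $Q+\sigma G$ and its transpose, to total variation error $\varepsilon$, in $n\cdot\mathrm{poly}(T,1/\sigma,\log(n/\varepsilon))$ expected operations. The bound is uniform in the entry law, which may be discrete, sparse or heavy-tailed. For smooth entry densities one can take $\sigma=0$, at the price of an arbitrarily small power of $n/\varepsilon$. For discrete laws one cannot, since a single product then requires $\Omega(n^2/\log n)$ operations. For bounded entries and delocalized dynamics, the leading term of our cost is $\cO(nT^2)$. We prove a matching lower bound, which also shows that Householder Dice is optimal among online simulators.
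\end{abstract}

\section{Introduction}

Many computer experiments on large random systems touch their random matrix only through matrix-vector products. Krylov methods, gradient descent and approximate message passing all have the form
\begin{equation}\label{eq:dynamics}
x_{t+1}=f_t(M_tx_t,x_t,\ldots,x_1),\qquad M_t\in\{M,M\tran\},\quad 1\le t\le T,
\end{equation}
with $M$ a random $n\times n$ matrix. The direct approach generates $n^2$ entries, although the trajectory contains only about $nT$ numbers. Lu \cite{Lu} showed that this is avoidable when $M$ is Gaussian or Haar-distributed. His Householder Dice (HD) algorithm samples the trajectory exactly in $\cO(nT^2)$ operations \cite[Theorems 1 and 2]{Lu}.

Is the symmetry of these ensembles really needed? In HD, the unexplored part of the matrix is again Gaussian or Haar. For other i.i.d.\ matrices nothing of the sort is true. After $t$ steps one faces a product measure in dimension $n^2$, conditioned on about $nt$ adaptively chosen linear constraints that couple all rows and columns.

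In this paper we show that the next product can nevertheless be sampled in time nearly linear in $n$. A \emph{simulator} receives queries to $M$ or $M\tran$ one at a time, and answers each before seeing the next. It has \emph{error} $\varepsilon$ if, for every adaptive rule producing $T$ queries, the joint law of all queries and answers is within total variation distance $\varepsilon$ of their law under the direct approach. We consider
\begin{equation}\label{eq:model}
M=Q+\sigma G,\qquad Q_{ij}\overset{\text{i.i.d.}}{\sim}\mu,\qquad \int\min(a^2,n)\,\mu(da)\le1,
\end{equation}
where $G$ is an independent standard Gaussian matrix and $0<\sigma\le1$. The last condition only fixes the scale: it holds if the second moment is at most one, and every law satisfies it after rescaling. Our results are as follows.
\begin{enumerate}
\item For every $\mu$, the ensemble \eqref{eq:model} has a simulator with error $\varepsilon$ and expected cost $\cO\big(n(T\sigma^{-1}\log(n/\varepsilon))^C\big)$, with absolute constants (Theorem~\ref{thm:main}). Since $\norm{G}\le3\sqrt n$ with overwhelming probability, $\sigma$ may be read as a backward error for the dynamics on $Q/\sqrt n$.
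\item For bounded entries and delocalized dynamics, the leading term of the cost is $\cO(nT^2)$, as in HD (Theorem~\ref{thm:deloc}).
\item The method extends to rectangular and Wigner matrices. For smooth densities it simulates $Q$ itself (Corollary~\ref{cor:smooth}).
\item For discrete laws, simulating $Q$ itself takes $\Omega(n^2/\log n)$ operations. For Gaussian and Haar matrices, and for \eqref{eq:model}, every simulator takes $\Omega(nT^2)$ operations (Theorem~\ref{thm:lower}).
\end{enumerate}
Unlike HD, our algorithm is not exact. The exponent $C$ is large and has not been optimized, so Theorem~\ref{thm:main} is a statement about complexity and not yet a practical method.

Like HD, the algorithm defers its random decisions. It cuts the matrix into tiles on which all queries so far are flat, and stores only noisy partial sums and unusually large entries. The density of the partial sums in a tile is a Gaussian density times a correction. Globally the correction may be far from constant, but it barely moves when a few coordinates change. We estimate this change by a short random walk, which is enough for rejection sampling.

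The closest earlier work is \cite{Lu}, together with the Gaussian conditioning technique of \cite{Bolthausen,BM}. The later uses of HD that we know of, such as \cite{DLS,CO}, concern invariant ensembles. Universality theorems \cite{BLM,ChenLam,DLS} compare limits of empirical averages for particular dynamics, and not the laws of trajectories. Trapdoored matrices \cite{VZ,BN} give fast products under computational hardness assumptions; the real-valued construction of \cite{VZ} is again for invariant ensembles. The unconditional results of \cite{PSV} compare Kac's walk with the Haar measure on fixed columns and on low-degree polynomials. Nonadaptive Gaussian products are imitated in \cite{KPW}. Implicit access to huge random objects is studied in \cite{GGN}, and range sums of Gaussian and Poisson arrays in \cite{MWXO}. We know of no earlier subquadratic simulator for adaptive products with general dense i.i.d.\ matrices.

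Several of our tools are classical. Sums can be sampled by rejection from their normal approximation \cite[Chapter XIV]{Devroye}. The cumulant expansion is standard in random matrix theory \cite{KKP}. Solving a linear equation by a weighted random walk is due to von Neumann and Ulam \cite{FL}. Contractive recursions for ratios of nearby probabilities were used for degree sequences in \cite{LW}.

Section~\ref{sec:examples} gives two motivating examples. Section~\ref{sec:main} develops the algorithm, its extensions and the lower bounds, and Section~\ref{sec:conclusion} concludes.

\section{Motivating Examples}\label{sec:examples}

Two analytical examples show why one cannot simply run HD on a Gaussian substitute.

\subsection{Lasso with Non-Gaussian Designs}

Iterative soft thresholding for the lasso is an instance of \eqref{eq:dynamics}, whose first product forms the data $y=Q\beta^*$. If $\beta^*$ has only a few nonzero entries, the law of each $y_i$ plainly depends on $\mu$. A dependence remains even for $\beta^*=n^{-1/2}(1,\ldots,1)\tran$. If $\mu$ is bounded, with mean zero, variance one and third moment $\kappa_3$, the central limit theorem gives
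\[
n^{-1/2}\sum_i(y_i^3-3y_i)\Longrightarrow\mathcal N(\kappa_3,6).
\]
So when $\kappa_3\neq0$, the Gaussian substitute has a nonvanishing total variation error after one step.

\subsection{Spectral Methods with Heavy Tails}

Let $\mu$ be Student's distribution with three degrees of freedom, scaled to unit variance. The largest entry of $Q$ has order $n^{2/3}$, while a Gaussian matrix has norm of order $n^{1/2}$. A spectral computation on the Gaussian substitute is thus wrong at leading order. Corollary~\ref{cor:smooth} simulates $\mathrm{polylog}(n)$ steps of the power method on $Q\tran Q$, with error $n^{-100}$, in $\cO(n^{1+\eta})$ expected operations for any $\eta>0$.

\section{Main Results}\label{sec:main}

\emph{Notation}: We write $\varphi(z)=(2\pi)^{-D/2}\exp(-z\tran z/2)$ for $z\in\mathbb C^D$. A \emph{line} of a matrix is a row or a column. Throughout, $n\ge2$ and $0<\varepsilon\le1/2$. Real arithmetic, comparisons, rounding, elementary functions and scalar random draws have unit cost. We treat one-dimensional information about the entry law as given. Namely, for the finitely many sets $\{B<\abs a\le B'\}$ and $\{\abs a\le B\}$ used below, we know their probabilities and can sample from the conditioned laws, and we know the moments of the truncated laws.

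\subsection{Preliminaries}

The \emph{noisy oracle} for $Q$ answers a unit vector $x$ by $Qx+\sigma g$ or $Q\tran x+\sigma g$, with a new standard Gaussian vector $g$ each time.

\begin{lemma}\label{lem:oracle}
Any $T$ adaptive queries to $M=Q+\sigma G$ can be answered, with exactly the right joint law, using at most $T$ calls to the noisy oracle and $\cO(nT^2)$ further operations.
\end{lemma}
\begin{proof}
Let $V$ and $U$ be orthonormal bases for the spans of the earlier queries to $M$ and $M\tran$. Then $MV$ and $U\tran M$ are known. For a new query to $M$ it suffices to find $Mv$, where $v\perp V$ is its unit Gram--Schmidt direction, if there is one. We have
\[
Mv=UU\tran Mv+(I-UU\tran)(Qv+\sigma Gv).
\]
Given $Q$, the past is a sequence of adaptive queries to $G$. The Gaussian conditioning lemma says that, given such a past, $(I-UU\tran)G(I-VV\tran)$ has the law of the same projection of a new Gaussian matrix (\cite{Bolthausen,BM}; see also the proof of \cite[Theorem 1]{Lu}). So $Gv$ may be replaced by $g$. Queries to $M\tran$ are symmetric.
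\end{proof}

From now on we simulate the noisy oracle. We need a cumulant expansion with an exponentially small remainder.

\begin{lemma}\label{lem:cumulant}
Let $B\ge2$, and let $a$ be a random variable with $\abs a\le B$, $\abs{a-\E a}\le B$ and variance at most $2$. Its cumulants satisfy $\abs{\kappa_r}\le4\,r!\,B^{r-2}$ for $r\ge2$. If $F$ is entire and $\varrho\ge6B(k+1)$, then
\[
\Big|\E[aF(a)]-\sum_{r=0}^k\frac{\kappa_{r+1}}{r!}\E F^{(r)}(a)\Big|\le2B\ee^{-k}\max_{\abs w\le\varrho}\abs{F(w)}.
\]
\end{lemma}
\begin{proof}
For $\abs w\le1/B$ we have $\abs{\E\ee^{w(a-\E a)}-1}\le2/B^2\le1/2$. The logarithm of this expectation is therefore at most $4/B^2$ in modulus, and Cauchy's estimate bounds $\kappa_r$.

For $F(w)=w^j$ with $j\le k$, the left side vanishes by the moment-cumulant recursion. For $j>k$ it is at most $2B(k+1)^k(2B)^j$, because $\abs{\kappa_{r+1}}\le(k+1)^kB^{r+1}$ for $r\le k$. The $j$th Taylor coefficient of $F$ is at most $\varrho^{-j}\max\abs F$. Finally, $(k+1)^k\sum_{j>k}(2B/\varrho)^j\le3^{-k}$.
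\end{proof}

We use two integer parameters. The first, $\Lambda\ge\log n$, exceeds a large absolute constant. The second is $\Gamma\ge\Lambda^{C_0}$, where $C_0$ is a large absolute constant. The letter $P$ denotes a power of $\Lambda$ whose exponent is absolute, \emph{does not depend on $C_0$}, and may change between occurrences. Thus any quantity $P\Gamma^{-1/3}$ is as small as we wish.

For $\Gamma^3\le d\le2n$, put
\[
B_d=\sqrt d/\Gamma,\qquad \mu_d=\mu\text{ conditioned on }\{\abs a\le B_d\}.
\]
The normalization in \eqref{eq:model} is used only through the bounds $\mu(\abs a>B_d)\le B_d^{-2}$ and $\int_{\abs a\le B_d}a^2\,d\mu\le1$. These survive if $n$ is increased to the next power of two. They imply that $\mu_d$ has second moment at most $2$, and that for $d\le n$,
\begin{equation}\label{eq:trunc}
\mu_{2d}(\abs a>B_d)\le2/B_d^2,\qquad \abs{\mathrm{mean}(\mu_{2d})-\mathrm{mean}(\mu_d)}\le4/B_d.
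\end{equation}
For the last bound, the difference equals $\int_{\abs a>B_d}(a-\mathrm{mean}(\mu_d))\,d\mu_{2d}$, and the integrand is at most $2a^2/B_d$ in modulus.

\subsection{Sampling within a Tile}\label{sec:tile}

A \emph{tile of size $d$}, where $\Gamma^3\le d\le n$, is a submatrix with at most $d$ rows and $d$ columns, together with observations
\[
y=Aa+g\in\R^D
\]
of its vector of entries $a=(a_e)$. Here $g$ is standard Gaussian and independent of $a$. We require the following.
\begin{itemize}
\item[(T1)] At most $2d\Gamma^3$ entries are \emph{known} constants. The others are \emph{hidden}. They are a priori independent, each with law $\mu_d$ or $\mu_{2d}$.
\item[(T2)] Each observation $o$ belongs to one line and involves only the entries of that line. Its coefficients along the line are a multiple of one of at most $\Lambda$ stored vectors, and $\abs{A_{oe}}\le\Lambda/\sqrt d$. Each line carries at most $\Lambda$ observations.
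\end{itemize}
Hence $D\le2d\Lambda$, and each column $A_e$ of $A$ satisfies $\norm{A_e}_1\le\alpha:=2\Lambda^2/\sqrt d$.

\paragraph{A Gaussian reference.}
We compare the tile with one having Gaussian entries of means $\bar m_e$ and variances $\bar s_e\in[0,2]$. For a known entry, $\bar m_e$ is its value. For a hidden entry, $\bar m_e$ is the mean of $\mu_d$ or of $\mu_{2d}$. We require that $\bar m_e,\bar s_e$ be the true prior mean and variance outside an \emph{exceptional set} $X$, which has at most $3d/\Gamma^2$ entries on each line. These exceptions will make the linear algebra fast.

Replace $a$ by $a-\bar m$ and $y$ by $y-A\bar m$. Then Lemma~\ref{lem:cumulant} applies to each $a_e$ with $B=3B_d$. Denote its cumulants by $\kappa_{r,e}$. By \eqref{eq:trunc}, $\abs{\kappa_{1,e}}\le4\Gamma/\sqrt d$, and $\kappa_{1,e}=0$ outside $X$. Define
\[
\Sigma=I+A\,\mathrm{diag}(\bar s)A\tran,\quad H=\Sigma^{-1}A,\quad p(z)=\E\varphi(z-Aa),\quad\gamma(z)=\ee^{-z\tran\Sigma^{-1}z/2},\quad q=p/\gamma.
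\]
The functions $p,\gamma,q$ are entire, and $p$ is the density of $y$.

\begin{lemma}\label{lem:inverse}
Every row of $\Sigma^{-1}$ has $\ell_1$ norm at most $\Lambda^8$. Moreover, $\abs{H_{oe}}\le Pd^{-1/2}$ if $e$ is on the line of $o$, and $\abs{H_{oe}}\le Pd^{-3/2}$ otherwise.
\end{lemma}
\begin{proof}
Write $\Sigma=\Delta+N$, where $\Delta\succeq I$ is the block diagonal part with one block per line. The rows of $\Delta^{-1}$ have $\ell_1$ norm at most $\sqrt\Lambda$. Parallel lines are disjoint and crossing lines share one entry. So each row of $N$ has at most $d\Lambda$ nonzero entries, each of modulus at most $2\Lambda^2/d$. Since $\Sigma\succeq I$, the entries of $N\Sigma^{-1}N$ are at most $4\Lambda^5/d$ in modulus. The identity
\[
\Sigma^{-1}=\Delta^{-1}-\Delta^{-1}(N-N\Sigma^{-1}N)\Delta^{-1}
\]
now bounds the entries of $\Sigma^{-1}-\Delta^{-1}$ by $5\Lambda^6/d$. Both claims follow.
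\end{proof}

\paragraph{Good observations.}
For real $y$, let $\post{F}=\E[F\varphi(y-Aa)]/p(y)$ denote posterior expectation, and put $u=\norm{y-Aa}_\infty$. Call $y$ \emph{good} if $\post{\ee^{u^2/16}}\le\ee^\Lambda$. This condition concerns only the noise, so it will be easy to check for adaptive queries. Since $\abs{\varphi(g+v)}\le\varphi(g)\exp(\norm g_\infty^2/16+5\norm v_1^2)$ for real $g$ and complex $v$, a good $y$ satisfies
\begin{equation}\label{eq:growth}
\E\sup_{v\in\mathbb C^D,\ \norm v_1\le r}\abs{\varphi(y+v-Aa)}\le p(y)\,\ee^{\Lambda+5r^2}.
\end{equation}

\begin{lemma}\label{lem:good}
If $y$ is good, then $\norm y_\infty\le\Lambda^5$.
\end{lemma}
\begin{proof}
The random function $F(w)=\varphi(y-Aa+(a_e-w)A_e)$ does not depend on $a_e$. Therefore
\[
\abs{\post{a_e}-\kappa_{1,e}}\,p(y)=\big|\E[(a_e-\kappa_{1,e})(F(a_e)-F(\kappa_{1,e}))]\big|\le2\,\E\sup_{w\in[-B,B]}\abs{F'(w)}.
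\]
As $2B\alpha\le1/\Lambda$, the supremum is at most $\alpha(u+1)\ee^{u/\Lambda}\varphi(y-Aa)$. Also $(u+1)\ee^{u/\Lambda}\le\Lambda\ee^{2u/\Lambda}\le\Lambda\ee^{1+u^2/(16\Lambda)}$, and Jensen's inequality gives $\post{\ee^{u^2/(16\Lambda)}}\le\ee$ and $\post u\le4\sqrt\Lambda$. Thus $\abs{\post{a_e}}\le\abs{\kappa_{1,e}}+15\Lambda\alpha$. Taking posterior expectations in $y=Aa+g$ yields
\[
\abs{y_o}\le\frac{\Lambda}{\sqrt d}\Big(\frac{3d}{\Gamma^2}\cdot\frac{4\Gamma}{\sqrt d}+15d\Lambda\alpha\Big)+4\sqrt\Lambda\le\Lambda^5.\qedhere
\]
\end{proof}

\paragraph{A random walk for density ratios.}
Set $R=\Lambda^{16}$, $k=60R^2$, $\varrho=\sqrt d\,\Gamma^{-1/3}$, and
\[
\Psi_e(\zeta)=\kappa_{1,e}+(\kappa_{2,e}-\bar s_e)\zeta^{-1}+\sum_{r=2}^k\kappa_{r+1,e}\,\zeta^{-r}.
\]
Fix a base point $y_0\in\R^D$. One step of the walk from $v\in\mathbb C^D$ is as follows. Choose an observation $o$ with probability $\abs{v_o}/\norm v_1$. Choose uniformly one of four sets: the line of $o$, the whole tile, and their intersections with $X$. Choose $e$ uniformly in that set, and let $\pi(e\mid o)$ be the resulting probability of $e$. Choose $\tau$ uniformly in $[0,1]$ and $\zeta$ uniformly on the circle $\abs\zeta=\varrho$. With $z=y_0+\tau v$, the new position and the weight of the step are
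\begin{equation}\label{eq:walk}
v'=\tau v-\zeta A_e,\qquad
\omega=\norm v_1\frac{v_o}{\abs{v_o}}\cdot\frac{H_{oe}\Psi_e(\zeta)}{\pi(e\mid o)}\cdot\frac{\gamma(z-\zeta A_e)}{\gamma(z)}.
\end{equation}
If $v=0$ or the chosen set is empty, put $v'=0$ and $\omega=0$. Run $k$ steps from $v$, and let
\[
Z(v)=\mathrm{Re}\,(1+\omega_1+\omega_1\omega_2+\cdots+\omega_1\cdots\omega_{k-1}).
\]

\begin{lemma}\label{lem:walk}
Suppose that $\norm{y_0-y}_1\le R$ for some good $y$. There is a $\delta=P\Gamma^{-1/3}\le1/3$ such that, for every real $v$ with $\norm v_1\le R$,
\[
\abs{Z(v)-1}\le\delta\quad\text{always},\qquad\Big|\E Z(v)-\frac{q(y_0+v)}{q(y_0)}\Big|\le\ee^{-\Lambda}.
\]
\end{lemma}
\begin{proof}
We first bound the weights. Since $k\varrho\alpha\le P\Gamma^{-1/3}$, the walk stays in $\norm v_1\le R+1$. By Lemmas~\ref{lem:inverse} and \ref{lem:good}, the exponent in
\[
\gamma(z-\zeta A_e)/\gamma(z)=\exp\big(\zeta A_e\tran\Sigma^{-1}z-\zeta^2A_e\tran\Sigma^{-1}A_e/2\big)
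\]
has modulus at most $P\Gamma^{-1/3}$. Lemma~\ref{lem:cumulant} gives
\[
\sum_{r=2}^k\abs{\kappa_{r+1,e}}\varrho^{-r}\le\sum_{r\ge2}4(k+1)^rB^{r-1}\varrho^{-r}\le8(k+1)^2B/\varrho^2\le P\Gamma^{-1/3}/\sqrt d.
\]
For $e\notin X$ this bounds $\abs{\Psi_e}$, and Lemma~\ref{lem:inverse} gives $\abs{H_{oe}}/\pi(e\mid o)\le P\sqrt d$. For $e\in X$ we have $\abs{\Psi_e}\le P\Gamma/\sqrt d$, but $\abs{H_{oe}}/\pi(e\mid o)\le P\sqrt d/\Gamma^2$ because $X$ is small. In both cases $\abs\omega\le\delta/2$ for a suitable $\delta=P\Gamma^{-1/3}$. This proves the first claim.

For the second, start from $\nabla p(z)+zp(z)=\sum_eA_e\E[a_e\varphi(z-Aa)]$. Apply Lemma~\ref{lem:cumulant} to each $a_e$, with the other entries fixed. A derivative in $a_e$ acts as $-A_e\tran\nabla$, and Cauchy's formula reads
\[
\frac1{r!}(-A_e\tran\nabla)^rp(z)=\E_\zeta[\zeta^{-r}p(z-\zeta A_e)].
\]
Moving the terms $-\bar s_eA_eA_e\tran\nabla p$ to the left side, we obtain
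\begin{equation}\label{eq:stein}
\gamma(z)\,\Sigma\nabla q(z)=\Sigma\nabla p(z)+zp(z)=\sum_eA_e\Big(\E_\zeta[\Psi_e(\zeta)p(z-\zeta A_e)]+\mathrm{rem}_e(z)\Big).
\end{equation}
Suppose $\norm{z-y}_1\le2R+1$. Since $\norm{\Sigma^{-1}y}_\infty\le\Lambda^{13}$, we have $\gamma(y)/\abs{\gamma(z)}\le\ee^{8R^2}$. Using $(B+\varrho)\alpha\le1$ and \eqref{eq:growth} with $r=3R$, we get
\begin{equation}\label{eq:apriori}
\abs{q(z)}\le\ee^{54R^2}q(y),\qquad\abs{\mathrm{rem}_e(z)/\gamma(z)}\le2B\ee^{-6R^2}q(y).
\end{equation}
Solve \eqref{eq:stein} for $\nabla q$ and integrate along the segment from $y_0$ to $y_0+v$. By the definition \eqref{eq:walk}, for all complex $v$ with $\norm v_1\le R+1$,
\[
q(y_0+v)=q(y_0)+\E[\omega\,q(y_0+v')]+\mathrm{err}(v),\qquad\abs{\mathrm{err}(v)}\le Pn\,\ee^{-6R^2}q(y).
\]
Here we used $\sum_e\abs{H_{oe}}\le P\sqrt d$. Iterate this identity $k$ times and bound the last term by \eqref{eq:apriori}. As $n\le\ee^\Lambda$, for real $v$ with $\norm v_1\le R$ this gives
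\[
\abs{q(y_0+v)-q(y_0)\E Z(v)}\le\ee^{-2\Lambda}q(y).
\]
The choice $v=y-y_0$ shows that $q(y)\le2q(y_0)$, and the claim follows.
\end{proof}

\paragraph{Two operations.}
The algorithm acts on a tile in two ways, each a sequence of scalar draws.
\begin{itemize}
\item \textsc{Observe}. All hidden entries have prior $\mu_d$. We append prescribed rows to $A$, preserving (T2), and draw the new observations one at a time from their conditional laws.
\item \textsc{Expose}. Initially all hidden entries have prior $\mu_{2d}$. We draw each in turn from its posterior. If the value exceeds $B_d$ in modulus, the entry becomes known. Otherwise we record only that $\abs{a_e}\le B_d$, which changes its prior to $\mu_d$. When $d<2\Gamma^3$ we instead keep every value.
\end{itemize}
The thresholds refer to the uncentered entries. We abort if the count in (T1) is exceeded. The \emph{witness} of a draw is the observation vector of the tile in which the drawn quantity (the new observation, or the full value of the entry) has been revealed.

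\begin{lemma}\label{lem:ops}
Both operations can be implemented at expected cost $d\,\Gamma^{\cO(1)}$. Each draw has total variation error at most $\beta+\cO(\ee^{-\Lambda})$, where $\beta$ is the probability, under the exact conditional law, that its witness is not good.
\end{lemma}
\begin{proof}
Each draw uses rejection sampling with at most $12\Lambda$ proposals, and returns the last one if all are rejected. Acceptance probabilities are clipped to $[0,1]$. For the error bound we may assume $\beta<1$, so that a good witness exists.

\emph{A new observation $o$.} Let $\Sigma,p,q$ refer to the extended tile. Under $\gamma$, the new coordinate $t$ given the old ones is Gaussian, with some mean $t_0$ and variance $1/(\Sigma^{-1})_{oo}\le\Sigma_{oo}\le1+2\Lambda^2$. Let $y_0$ be the old observations extended by $t_0$. Every good extension $y$ satisfies
\[
\abs{t-t_0}=\abs{(\Sigma^{-1}y)_o}/(\Sigma^{-1})_{oo}\le\Lambda^{13}(1+2\Lambda^2)\le R.
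\]
So Lemma~\ref{lem:walk} applies at $y_0$, and the exact law gives mass at most $\beta$ to $\abs{t-t_0}>R$. Propose $t$ from the Gaussian law and reject it outside this window. Inside, accept it with probability $Z(v)/2$, where $v$ has the single nonzero coordinate $v_o=t-t_0$. A proposal is accepted with probability at least $1/6$. On the window, the accepted density is proportional to $\gamma q=p$ up to a factor $1+\cO(\ee^{-\Lambda})$.

\emph{An entry $e$.} We arrange below that $e\in X$. Let $p,q$ refer to the tile with this entry frozen at $\bar m_e$, and let $y_0$ be the current observations. The posterior of its uncentered value $w$ is proportional to $\mu_{2d}(dw)\,p(y_0+v)$, where $v=-(w-\bar m_e)A_e$. The witness is $y_0+v$, and $\norm v_1\le B\alpha\le P/\Gamma$. So Lemma~\ref{lem:walk} applies, and $\gamma(y_0+v)/\gamma(y_0)\in[1/2,2]$. Propose $w\sim\mu_{2d}$ and accept with probability $Z(v)\gamma(y_0+v)/(4\gamma(y_0))\ge1/12$. The error is again $\cO(\ee^{-\Lambda})$.

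Most entries need no work. If all $12\Lambda$ proposals for an entry are at most $B_d$ in modulus, the recorded outcome is the same whichever is returned. By \eqref{eq:trunc}, the other case occurs independently for each entry with probability at most $24\Lambda\Gamma^2/d$. We locate these entries by geometric jumps and process only them. When $d<2\Gamma^3$, we process all of the at most $2d\Gamma^3$ entries.

\emph{Choice of the reference.} Number the rows and columns of the tile consecutively. A \emph{stripe} is a set of positions $(i,j)$ with $i+j$ fixed modulo $\Gamma^2$. It meets each line in at most $2d/\Gamma^2$ entries. \textsc{Expose} treats one stripe at a time. We rebuild the reference at the start of each stripe, and at the start of \textsc{Observe}.

Call a line \emph{crowded} if it then has more than $d/\Gamma^2$ known entries. By (T1) there are at most $4\Gamma^5$ such lines. Let $\bar m$ be the current prior means, updated whenever an entry becomes known. Let $\bar s_e=0$ for known entries on crowded lines. For all other entries, let $\bar s_e$ be the variance of $\mu_{2d}$ if their stripe awaits exposure, and of $\mu_d$ otherwise. Let $X$ consist of the current stripe, if any, and the known entries on no crowded line. This reference stays valid throughout the stripe. Moreover, $(\bar s_{ij})$ is an explicit sum of at most $\Gamma^2+4\Gamma^5$ matrices of rank one.

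\emph{Linear algebra.} Suppose $o$ lies on row $i$ with coefficient vector $c\,x$, and $o'$ on column $j$ with coefficient vector $c'x'$, where $x,x'$ are stored vectors. Then $N_{oo'}=(c\,x'_i)\,\bar s_{ij}\,(c'x_j)$. Hence $N=UJU\tran$, where $J=\left[\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right]$ and $U$ has $\Gamma^{\cO(1)}$ explicit columns, two for each choice of $x$, $x'$ and a rank-one term of $\bar s$. Any block of $\Delta$ can be formed from $\Gamma^{\cO(1)}$ precomputed weighted inner products of stored vectors. The Woodbury identity gives
\begin{equation}\label{eq:woodbury}
\Sigma^{-1}=\Delta^{-1}-\Delta^{-1}U(J+U\tran\Delta^{-1}U)^{-1}U\tran\Delta^{-1}.
\end{equation}
We maintain $U\tran\Delta^{-1}U$ and $U\tran\Delta^{-1}y$. Both are sums over lines, and a draw affects at most two lines. So an update, or an entry of $\Sigma^{-1}$ or $\Sigma^{-1}y_0$, costs $\Gamma^{\cO(1)}$. Rebuilding costs $d\,\Gamma^{\cO(1)}$, including the centering, since $\bar m$ is low-rank plus sparse. Finally, the positions of a walk have at most $2\Lambda(k+1)$ nonzero coordinates, so a walk needs only $P$ such entries.
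\end{proof}

\subsection{General I.I.D.\ Matrices}

Arbitrary queries are not flat, so we sort the coordinates by magnitude and use smaller tiles where the queries are larger. By padding, assume $n=2^L$. Take
\[
\Lambda=\lceil C_1T\sigma^{-1}\log(n/\varepsilon)\rceil,\qquad\Gamma=\Lambda^{C_0},\qquad d_0=2^{b_0}\in[\Gamma^3,2\Gamma^3),
\]
with $C_1$ a large absolute constant. If $n\le d_0$ we use the direct approach, so assume $n>d_0$.

\paragraph{Levels and cells.}
After the unit queries $x_1,\ldots,x_t$, the \emph{level} of an index $j$ is the largest $b\in\{b_0+1,\ldots,L\}$ such that
\begin{equation}\label{eq:level}
\max_{s\le t}x_{s,j}^2\le2T\,2^{-b},
\end{equation}
or $b_0$ if there is none. Rows and columns use the same levels. Levels can only decrease. The left side of \eqref{eq:level} sums to at most $T$, so at most $2^b$ indices ever visit level $b$.

Each index at level $b$ holds a \emph{slot} in $\{0,\ldots,2^b-1\}$. Indices entering a level take its next unused slots, in lexicographic order of their old level and old slot. For $d$ a power of two, a \emph{$d$-cell} is a set of all indices with a given level and a given value of $\lfloor\mathrm{slot}/d\rfloor$. The members of an old $d$-cell that move to a given level receive consecutive slots. Hence an old $d$-cell meets at most $2L$ new $d$-cells.

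\paragraph{The state.}
For levels $b,b'>b_0$, the rows of level $b'$ and the columns of level $b$ are cut into tiles of size $d=2^{\min(b,b')}$, each a product of two $d$-cells. The sizes of all tiles sum to at most $\sum_{b,b'}2^{\max(b,b')}\le4nL$. In a tile of size $d$, the known entries are those exceeding $B_d$ in modulus. All entries in lines of level $b_0$ are known.

We describe queries to $Q$; for $Q\tran$, exchange rows and columns. For each past query $x_s$ and each of its rows $i$, a tile with column set $S$ stores a \emph{partial sum}
\[
\sum_{j\in S}Q_{ij}x_{s,j}+\text{Gaussian noise of recorded variance}.
\]
Divided by the standard deviation of the noise, this is one of its observations. The noise in coordinate $i$ of answer $s$ is the sum of the noises of its partial sums and a remainder, called the \emph{reserve}. The state includes all past queries and answers, so the reserves can be computed from it. Initially there is one tile, of size $n$. Its known entries, at most $n\Gamma^2$ on average, are generated by geometric jumps.

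\paragraph{Splitting.}
To split the columns of a tile into $h$ parts, we divide each partial sum along a row into $h$ partial sums with equal noise variances. If $y^{(1)},\ldots,y^{(h)}$ are their normalized values, the old observation is $h^{-1/2}\sum_ly^{(l)}$. Complete $h^{-1/2}(1,\ldots,1)$ to an orthogonal matrix. Its other $h-1$ rows, applied to $(y^{(l)})$, give new observations whose standard Gaussian noises are independent of the old one. We draw them by \textsc{Observe} and invert the orthogonal matrix. Observations along columns go with their columns. The squared coefficients of all observations involved are at most $h$ times the old ones. Rows are split in the same way.

Repeated splitting would leave the partial sums with too little noise. Algorithm~\ref{alg:td} therefore replenishes them at every step with an \emph{installment} of variance
\begin{equation}\label{eq:installment}
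\frac{\sigma^2\,d\,2^{-b}}{2TL},
\end{equation}
where $d$ is the size of the tile and $b$ is the level of the summation index. An installment is separated from the reserve by sampling a Gaussian summand given the sum. A row meets at most $2^b/d$ tiles at column level $b$. So each step takes variance at most $\sigma^2/(2T)$ from a reserve, and at least $\sigma^2/2$ always remains.

\begin{algorithm}[t]
\caption{Tiled Dice: answering the $t$th query $x_t$ to the noisy oracle}\label{alg:td}
\begin{algorithmic}[1]
\State Update the levels and slots.
\State Split each old tile, of size $d$ say, along the new $d$-cells, first by columns and then by rows. The pieces keep the size $d$.
\State While a piece with new levels $b,b'$ has size $d>2^{\min(b,b')}$: split it along the $(d/2)$-cells, give the parts the size $d/2$, and \textsc{Expose} each. Parts of size $d_0$ are then fully known, and their partial sums are dropped.
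\State Merge the pieces of each new tile by adding corresponding partial sums and forgetting the summands. Add to each resulting partial sum an installment from its reserve.
\State In each tile, \textsc{Observe} the partial sums for $x_t$, with noise variance \eqref{eq:installment}.
\State Return their sum, plus the contribution of the entries outside the tiles, plus new Gaussian reserves that bring each noise variance to $\sigma^2$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every law $\mu$ and every $\sigma$ as in \eqref{eq:model}, Algorithm~\ref{alg:td} combined with Lemma~\ref{lem:oracle} simulates $T$ adaptive queries to $Q+\sigma G$ and its transpose with error $\varepsilon$. The expected time and memory are
\[
\cO\Big(n\,\big(T\sigma^{-1}\log(n/\varepsilon)\big)^C\Big),
\]
with an absolute implied constant.
\end{theorem}
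\begin{proof}
\emph{Flatness.} After lines 4 and 5, each partial sum has noise variance at least \eqref{eq:installment}. By \eqref{eq:level}, $dA_{oe}^2\le4T^2L/\sigma^2$. Line 2 multiplies this bound by at most $2L$, since each observation is split once. In line 3, the side with the lower level already lies in one $(d/2)$-cell, so there are at most two parts. The bound doubles during the split and is restored when $d$ is halved. Thus $dA_{oe}^2\le16T^2L^2/\sigma^2\le\Lambda^2$ at all times. There are at most $2TL$ observations per line and $2TL$ stored vectors. So (T2) holds.

\emph{Cost.} After line 2 the sizes of the pieces sum to at most $16nL^3$. None of the at most $L$ rounds of line 3 increases this sum. Lemma~\ref{lem:ops} therefore bounds the expected cost of a step by $n\Gamma^{\cO(1)}$. This also covers the merging, the reserves, and the at most $2d_0$ fully known lines.

\emph{An ideal process.} By conditioning on its random seed, we may assume that the query rule is deterministic. Generate all of $Q$, and independent Gaussian white noises $W_{s,i}$ on $[0,\sigma^2]$. Let the noise in coordinate $i$ of answer $s$ be the total $W_{s,i}([0,\sigma^2])$. This is the true noisy oracle. Let each partial sum own a subset of $[0,\sigma^2]$, whose $W_{s,i}$-mass is its noise. Splitting divides this set into parts of equal length, merging takes unions, and installments come from the unowned part. These sets depend only on the queries. Reading off the stored quantities defines an ideal state at each moment of the algorithm.

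Condition on $Q$. The queries depend on the white noises only through their totals, and given the totals the white noises are independent bridges. So the joint density of the answers and the current observations is given by the same formula as for queries fixed in advance. It is the product of $\varphi(y-Aa)$ over the current tiles and pieces, times the Gaussian densities of the reserves. A reserve is an answer minus partial sums minus a contribution of known entries, so the latter factors involve no hidden entry.

Now multiply by the product prior of $Q$, restricted to the event that the hidden entries lie below their thresholds. It follows that, given the ideal state, the tiles are independent and each has exactly the posterior of Section~\ref{sec:tile}. Comparing the formula before and after a draw shows that the conditional law of the next ideal state is the one targeted by \textsc{Observe}, by \textsc{Expose}, or by the Gaussian draws in lines 4 and 6. The other moves are deterministic functions of the state. By induction, the algorithm with exact draws has the ideal law at each moment. This includes the final state, which contains the whole trajectory.

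\emph{Accumulated error.} By a telescoping argument, the total error is at most the sum of the errors of the draws, each averaged over the ideal state. There are $(n\Lambda)^{\cO(1)}$ draws, counting the skipped ones.

Consider first (T1). It is automatic for $d=d_0$. For larger $d$, the number of entries exceeding $B_d$ in a fixed $d\times d$ submatrix is binomial with mean at most $d\Gamma^2$. The probability that it reaches $d\Gamma^3$ in some such submatrix is at most $n^{2d}(\ee/\Gamma)^{d\Gamma^3}\le\ee^{-\Lambda}$.

Consider next a witness. The normalized totals $\xi_{s,i}=W_{s,i}([0,\sigma^2])/\sigma$ are standard Gaussian. Given $Q$ and all the totals, the tile being processed is determined. Each of its at most $2n\Lambda$ noises $g_o$ is then Gaussian, with variance at most one and mean at most $\max_{s,i}\abs{\xi_{s,i}}$ in modulus. Since $\E\ee^{\xi^2/8}\le2$ for a standard Gaussian $\xi$,
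\[
\E\post{\ee^{u^2/16}}=\E\,\ee^{\norm g_\infty^2/16}\le(2nT)(4n\Lambda).
\]
By Markov's inequality, the witness fails to be good with probability at most $8n^2T\Lambda\ee^{-\Lambda}$. Lemma~\ref{lem:ops} now bounds the total error by $(n\Lambda)^{\cO(1)}\ee^{-\Lambda}$, which is at most $\varepsilon$ if $C_1$ is large.
\end{proof}

\subsection{Delocalized Dynamics}

When one tile suffices, almost every proposal can be accepted without running a walk. This recovers the cost of HD.

\begin{theorem}\label{thm:deloc}
In \eqref{eq:model}, let $\mu$ be supported on $[-K,K]$, where $K\ge1$. Restrict to query rules whose Gram--Schmidt directions in Lemma~\ref{lem:oracle} satisfy $\norm v_\infty\le K/\sqrt n$. Then error $\varepsilon$ can be achieved at expected cost
\[
\cO\Big(nT^2+n^{23/24}\big(KT\sigma^{-1}\log(n/\varepsilon)\big)^C\Big),
\]
with absolute constants.
\end{theorem}
\begin{proof}
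Take $\Lambda=\lceil C_1KT\sigma^{-1}\log(n/\varepsilon)\rceil$ and $\Gamma=\lfloor n^{1/4}\rfloor$. If $\Gamma<\Lambda^{C_0}$, the direct approach costs $\Lambda^{\cO(1)}$. Otherwise regard $Q$ as one tile of size $n$, whose observations are the oracle's answers divided by $\sigma$. As $B_n\ge K$, no entry is known. So $X$ is empty, $\bar s$ is constant, and $U$ in \eqref{eq:woodbury} has $\cO(T^2)$ columns. Only \textsc{Observe} is used.

Change the acceptance probability to $Z/(1+\delta)\ge1-2\delta$, where now $\delta\le Pn^{-1/12}$. \emph{Flag} a coordinate if the uniform variable in its first acceptance test exceeds $1-2\delta$. For unflagged coordinates, accept the first proposal at once. Omitting the window test for them adds error at most $\ee^{-\Lambda}$ per draw. The error analysis of Theorem~\ref{thm:main} is otherwise unchanged. On average $2\delta nT\le Pn^{11/12}$ coordinates are flagged. A run of unflagged coordinates is one draw from the conditional law of the Gaussian reference.

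Consider a query to $Q$. Let $w_i$ collect the $i$th entries of the earlier queries to $Q\tran$, and let $y_i$ collect the earlier centered observations on row $i$. The block of $\Delta$ for row $i$ depends only on whether its new observation has been appended. The corresponding rows of $U$ are linear in $w_i$, with coefficients that depend on $i$ in the same way. Thus $U\tran\Delta^{-1}U$ and $U\tran\Delta^{-1}y$ can be formed, at cost $P$, from the inner products of the query and centered answer vectors and of their initial segments. We store these inner products at all multiples of $\lceil n^{1/24}\rceil$, at total cost $\cO(nT^2)$. Preparing a run or processing a flagged coordinate then costs $Pn^{1/24}$.

By \eqref{eq:woodbury}, the Gaussian law of a run has a precision matrix $cI+WSW\tran$, where $W$ has the rows $w_i\tran$ and $S$ has order at most $T$. The linear term of its log-density has entries $\theta\tran y_i+\vartheta\tran w_i$, with $\theta,\vartheta$ independent of $i$. Since $W\tran W$ is available, a run of length $\ell$ can be sampled in $\cO(\ell T)+P$ operations. Summing over runs and flags gives the result.
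\end{proof}

\subsection{Other Random Matrix Ensembles}

A rectangular matrix is a submatrix of a square one. For a Wigner matrix of order $2^L$, generate the diagonal directly. The strict upper triangle is a disjoint union of $2^l$ squares of side $2^{L-l-1}$, over $0\le l<L$. Simulate each square independently, with $2T$ queries and error $\varepsilon/n$. Replacing the squares by their simulators one at a time shows that the errors add. The sides sum to $nL/2$, so Theorem~\ref{thm:main} holds for Wigner matrices too, with a larger $C$.

For smooth densities the Gaussian term can be removed by the reverse heat flow of \cite{EPRSY}. The following hypothesis covers, for example, the logistic density, the density proportional to $\ee^{-a^4}$, and Student's densities with more than two degrees of freedom. Our convention on one-dimensional information now applies to the explicit density $\nu$ in the proof.

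\begin{corollary}\label{cor:smooth}
Let $\mu$ have a positive $C^\infty$ density $f$ with finite second moment, such that $\int\abs{f^{(r)}/f}^sf<\infty$ for all $r,s\ge1$. For every $\eta>0$, the matrix $Q$ itself has a simulator with error $\varepsilon$ and expected cost $\cO_{f,\eta}\big(nT^C(n/\varepsilon)^\eta\big)$.
\end{corollary}
\begin{proof}
Rescale so that the second moment is at most $1/3$. Fix $\ell\ge2$, and put
\[
h=\sum_{r<\ell}\frac{(-\sigma^2/2)^r}{r!}f^{(2r)},\qquad W=\sum_{1\le r<\ell}\abs{f^{(2r)}}/f.
\]
Then $\int h=1$ and $\abs{h-f}\le\sigma^2Wf$. The derivative of $h*\mathcal N(0,\sigma^2)$ in $\sigma^2$ telescopes to a single term, and integrating it gives
\[
\norm{h*\mathcal N(0,\sigma^2)-f}_1\le\sigma^{2\ell}\norm{f^{(2\ell)}}_1.
\]
On $\{\sigma^2W\le1\}$ we have $0\le h\le2f$. Elsewhere $\abs h\le2(\sigma^2W)^\ell f$, which has integral $\cO(\sigma^{2\ell})$. Let $\nu$ be the normalized restriction of $h$ to the first set. For small $\sigma$ we have $\nu\le3f$, and $\nu*\mathcal N(0,\sigma^2)$ is within $\cO(\sigma^{2\ell})$ of $\mu$ in total variation. Take $\sigma=c(\varepsilon/n^2)^{1/(2\ell)}$ with $c=c(f,\ell)$ small, so that the two matrix laws are within $\varepsilon/2$. Apply Theorem~\ref{thm:main} to $\nu$ with error $\varepsilon/2$, and choose $\ell>2C/\eta$.
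\end{proof}

\subsection{Lower Bounds}

For the lower bounds we allow any operation on at most two real operands that agrees with a $C^1$ function on each of countably many measurable pieces. Branching, integer addressing, randomness and preprocessing are free. This model contains HD and Tiled Dice. The proof adapts the classical parameter count for matrix-vector products \cite{Winograd} to simulators, which need not store any matrix.

\begin{theorem}\label{thm:lower}
Consider any simulator with error $\varepsilon$.
\begin{itemize}
\item[(a)] Let $M$ be Haar orthogonal or have a density on $\R^{n\times n}$, and let $2\le T\le n$. On some random query sequence, the simulator uses at least $n\lfloor T/2\rfloor^2/4$ operations with probability at least $1-\varepsilon$. The Gram--Schmidt directions of this sequence may be any prescribed $\lfloor T/2\rfloor$ orthonormal vectors.
\item[(b)] Let $M$ have i.i.d.\ entries with a fixed, purely atomic law $\mu$ that is not a point mass. On one standard Gaussian query, the simulator uses at least $c_\mu n^2/\log n$ operations with probability at least $1-\varepsilon-o(1)$, where $c_\mu>0$.
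\end{itemize}
\end{theorem}
\begin{proof}
Let $\cL_s$ be the set of $n\times n$ matrices computed by circuits with $s$ gates, each forming a real linear combination of two earlier nodes. Each output is a node or zero. There are at most $(n+s+1)^{2s+n}$ wirings. For each wiring, the matrix entries are polynomials of degree at most $s$ in $2s$ coefficients.

Fix the simulator's memory and all its randomness, and fix $V,Y\in\R^{n\times m}$. We claim that if $Y\notin\cL_sV$, then the set of $c\in\R^m$ for which the simulator answers $Vc$ by $Yc$ within $s$ operations is Lebesgue-null. Indeed, there are countably many computation paths, and on each the output agrees with a $C^1$ map $\Phi$ composed of at most $s$ binary operations. By the chain rule, its Jacobian lies in $\cL_s$. The derivative of a $C^1$ map vanishes almost everywhere on its zero set. So if $\Phi(Vc)=Yc$ on a set of positive measure, then $Y=\Phi'(Vc)V\in\cL_sV$ for some $c$.

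(a) Let $m=\lfloor T/2\rfloor$ and let $V$ have orthonormal columns. Query these columns, and let $Y$ be the matrix of answers. Then query $Vc_1,\ldots,Vc_m$, with independent standard Gaussian $c_t$. Under the direct approach, $Y$ has a density or is uniform on the Stiefel manifold, whose dimension is $nm-m(m+1)/2\ge nm/2$. The set $\cL_sV$ has Hausdorff dimension at most $2s$. So for $s<nm/4$, almost surely $Y\notin\cL_sV$ and the last $m$ answers are $Yc_t$. Under the simulator this event has probability at least $1-\varepsilon$. On it, by the claim, each of these answers almost surely takes at least $nm/4$ operations.

(b) The matrix $M$ takes countably many values. Apply the claim, with $V=I$, to each value outside $\cL_s$. It follows that the simulator uses more than $s$ operations with probability at least $1-\varepsilon-\Prob(M\in\cL_s)$.

Let $a_*$ be an atom, of mass $\lambda\in(0,1)$. By \cite{RBG}, a list of $m$ polynomials of degree at most $s$ in $r$ variables has at most $\binom{ms+r}{r}$ zero patterns. Apply this to the $n^2$ matrix entries minus $a_*$, for each wiring. For $s\le n^2$, the set of positions of $a_*$ takes at most $n^{\cO(s+n)}$ values over $\cL_s$. Hence
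\[
\Prob(M\in\cL_s)\le n^{\cO(s+n)}\max(\lambda,1-\lambda)^{n^2},
\]
which is $o(1)$ for $s=\lceil c_\mu n^2/\log n\rceil$ with $c_\mu$ small.
\end{proof}

Part (a) shows that the running time of HD is optimal up to a constant factor. It shows the same for Theorem~\ref{thm:deloc} whenever $KT\sigma^{-1}\log(n/\varepsilon)\le n^{1/(24C)}$. Part (b) shows that Theorem~\ref{thm:main} has no analogue with $\sigma=0$ that covers all laws, even for $T=1$.

\section{Conclusion}\label{sec:conclusion}

Matrix-free simulation does not require group symmetry. After a small Gaussian perturbation, short dynamics on every i.i.d.\ ensemble can be simulated in total variation in nearly linear time. The perturbation is unnecessary for smooth densities and cannot be dropped for discrete laws. For invariant ensembles, and for short delocalized dynamics on bounded ones, the optimal cost is of order $nT^2$. We have not determined the best dependence on $T$ and $\sigma$ for general queries. It also remains open whether the error can be made zero, and whether nonsmooth densities such as the uniform one can be simulated in nearly linear time with $\sigma=0$.

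\end{document}
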